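# Two-strand twisted torus knots are (1,1)-knots or have a unique tunnel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Moriah and Sedgwick that a twisted torus knot $T(p,q;2,s)$ which is not $\mu$-primitive has a unique genus two Heegaard splitting, and we determine exactly which knots these are. The main tool is a structure theorem for second genus two splittings of a manifold with torus boundary.

## 1. Introduction

Let $p,q\ge2$ be coprime. The knot $T(p,q;2,s)$ is obtained from the $(p,q)$ torus knot by $s$ full twists on two adjacent strands. In [MS] it is written $T(p,q,2,2s)$. It has tunnel number one. Such a knot is $\mu$-primitive exactly when it is a $(1,1)$-knot.

To my knowledge, the best previous results are the following.

* Morimoto, Sakuma and Yokota [MSY] proved that $T(7,17;2,5m-2)$ is not a $(1,1)$-knot. Later lower bounds on genus one bridge number [BTZ] concern twisting many strands.
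* Moriah and Sedgwick [MS, Theorem 4.9] proved that $T(7,17;2,5m-2)$ has a unique genus two splitting for sufficiently large $m$, with no explicit bound. They conjectured uniqueness for every $T(p,q;2,s)$ that is not $\mu$-primitive [MS, Conjecture 4.16].
* A genus two splitting of Hempel distance at least $5$ is unique [ST]; see [J] for tunnels. For closed manifolds, distance $4$ suffices by [RS2, BS]. These results do not apply here, since the natural splitting has distance at most $3$.

We prove the conjecture in full and identify the knots it concerns.

**Theorem A.** *Let $K=T(p,q;2,s)$.*

1. *If $|s|\le1$, or $p\equiv\pm1\pmod q$, or $q\equiv\pm1\pmod p$, then $K$ is a $(1,1)$-knot.*
2. *In every other case, $K$ is not a $(1,1)$-knot, and its exterior has exactly one genus two Heegaard surface up to isotopy.*

In particular, $T(7,17;2,s)$ has a unique tunnel for every $|s|\ge2$. Uniqueness can fail when $|s|=1$: the Goda–Hayashi–Ishihara example, with $(p,q)=(5,7)$, has more than one tunnel (see [CM]).

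The proof uses a general result, Theorem B below, which also gives the following.

**Corollary.** *If a compact orientable $3$-manifold whose boundary is a torus has a genus two splitting of distance at least $4$, then this is its only genus two splitting.*

Sweep-outs and the alignment of two Heegaard surfaces are ideas of Rubinstein and Scharlemann [RS1, RS2]. Dehn-derived splittings were introduced by Berge and Scharlemann [BS]. Our syllables are an algebraic form of the R–R diagrams of Osborne–Stevens and Berge.

## 2. Preliminaries and the structure theorem

Curves are essential and simple, and are considered up to isotopy. A *body* $Z$ is a genus two handlebody, or a genus two compression body with $\partial_-Z$ a torus. A curve in $\partial_+Z$ is

* a *meridian* if it bounds a disk in $Z$;
* *primitive* if it meets some meridian once;
* *near* $Z$ if it is disjoint from some meridian.

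Meridians and primitive curves are near $Z$. A separating curve near $Z$ is a meridian. A curve near a handlebody represents a power of a primitive element. We use the following standard facts.

**(F1)** A body that is not a handlebody has a unique nonseparating meridian $R$. Every other meridian bounds a one-holed torus containing $R$.

**(F2)** An incompressible surface in $Z$ with boundary in $\partial_+Z$, and with no disk or closed components, is $\partial$-compressible. Call such an annulus *essential* if it is not $\partial$-parallel. By $\partial$-compressing an essential annulus one sees:

* Its boundary curves are near $Z$. If $Z$ is not a handlebody, they do not meet $R$ exactly once.
* If its boundary is $\partial N(c)$, it cuts $Z$ into $Z_0\cup T_c$. Here $T_c\supset N(c)$ is either $T^2\times I$ or a solid torus in which $c$ winds at least twice. The piece $Z_0$ is a body in which the core of the annulus, again called $c$, is primitive.

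**(F3)** [Sc, Lemma 2.2] If a curve on a strongly irreducible Heegaard surface bounds an embedded disk transverse to the surface, then it is a meridian of one side.

**(F4)** [CMZ] Let $x^{m_1}y^{n_1}\cdots x^{m_l}y^{n_l}$, with nonzero exponents, be a power of a primitive element of $F(x,y)$. Then any two $m_i$ differ by at most $1$, as do any two $n_i$. Moreover all $|m_i|=1$ or all $|n_i|=1$.

**Theorem B.** *Let $M=V\cup_\Sigma W$ be a genus two splitting of a compact orientable manifold, with $\partial M=\partial_-V$ a torus. Let $R$ be the nonseparating meridian of $V$. Assume:*

**(H)** *Every curve near both $V$ and $W$ meets $R$ exactly once.*

*If $Q$ is a genus two Heegaard surface not isotopic to $\Sigma$, then one of the following holds.*

(i) *$W$ contains an essential annulus each of whose boundary curves meets $R$ once.*

(ii) *$Q$ is Dehn-derived. That is, there are disjoint nonisotopic curves $a,b\subset\Sigma$ and decompositions $V=V_0\cup T_a$, $W=W_0\cup T_b$ as in (F2), such that $a$ and $b$ are each primitive in both $V_0$ and $W_0$, and $Q$ is isotopic to the surface separating $V_0\cup T_b$ from $W_0\cup T_a$.*

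The Corollary follows. In distance at least $3$, (H) is vacuous and (i) is impossible, while (ii) forces distance at most $3$.

**Lemma 1.** *Let $c_1,c_2,c_3$ be disjoint, nonisotopic, nonseparating curves on a body $Z$, none of them a meridian. Suppose $c_3$ is primitive, and a meridian $m$ meets $c_1$ once and misses $c_2$. Then $m$ meets $c_3$ once.*

*Proof.* If $Z$ is not a handlebody, use (F1). Otherwise the meridian $\partial N(m\cup c_1)$ splits $Z$ into solid tori with cores $x,y$, where $c_1=x$ and $c_2=y^k$, $k\neq0$. The arcs of $c_3$ on the two sides are parallel to $c_1$ and $c_2$. So $c_3$ is a product of $|c_3\cap m|$ words $x^{\pm1}y^{\pm k}$. By (F4) these words are equal. Since $c_3$ is primitive, there is only one. ∎

## 3. Proof of Theorem B

By (H), no meridian of $V$ is near $W$. So $\Sigma$ is strongly irreducible and $M$ is irreducible. Write $M=V^*\cup_QW^*$, where either side may contain $\partial M$.

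### Step 1. An odd intersection

*We isotope $Q$ so that $Q\cap\Sigma$ is an odd number of curves, essential in $\Sigma$, none a meridian of $V$ or $W$.*

Take generic sweep-outs $\Sigma_t$ and $Q_u$ [RS1, KS], and let $f_t$ be the function $u$ restricted to $\Sigma_t$. Apart from finitely many exceptional $t$, it is Morse with distinct critical values away from the spines. Label $t$ by $V$, respectively $W$, if some regular level curve of $f_t$ is a meridian of that side. These are open conditions, and they hold near opposite ends of the interval. By strong irreducibility they never hold together.

Suppose that every nonexceptional $t$ is labelled. Then the label changes at an unlabelled exceptional value $t_0$. The meridians $m_V,m_W$ seen on its two sides are not level curves of $f_{t_0}$. So both lie in a regular neighbourhood $N$ of a connected critical level with two saddles. They intersect, by strong irreducibility. There are two cases.

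* If $N$ has genus one, it is an annulus with two linked bands, and $m_V,m_W$ meet once. This contradicts strong irreducibility.
* If $N$ is a four-holed sphere, its boundary is essential, because $m_V$ and $m_W$ intersect. So $\Sigma-N$ is two annuli, whose cores are near both sides. They are disjoint from $m_V$, so by (F1) one of them misses $R$. This contradicts (H).

Choose an unlabelled nonexceptional $t$. Since $\chi(\Sigma)<0$, some saddle of $f_t$ has all three adjacent level curves essential. On one side of that saddle, the set $\Lambda$ of essential level curves has odd cardinality.

Take $Q$ at this level and surger it along the remaining intersection curves, innermost first. The resulting surface meets $\Sigma$ in $\Lambda$. By (F3), no curve of $\Lambda$ bounds a disk in it. Since $\Sigma$ separates, each torus component contains an even number of curves of $\Lambda$. So there is a genus two component. Hence all the surgeries were trivial, and this component is isotopic to $Q$ and contains $\Lambda$.

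### Step 2. Two bigons

Minimize $|\Lambda|$ among positions as in Step 1. None of the four surfaces
$$Q\cap V,\quad Q\cap W,\quad \Sigma\cap V^*,\quad \Sigma\cap W^*$$
has a disk component, and each has odd Euler characteristic. So each consists of annuli and one *large* component, a pair of pants or a one-holed torus. Each is incompressible in its body, since a compression would make a curve of $\Lambda$ a meridian of $V$ or $W$.

By (F2), each has a $\partial$-compressing disk. This is a *bigon* in one of the four quadrants cut out by $\Sigma\cup Q$, with one side in $Q$ and the other in $\Sigma$. By incompressibility, both sides are essential arcs in their components.

Neither side lies in an annulus. If both did, the two annuli would be parallel and we could reduce $|\Lambda|$ by two. If just one did, the other would join two boundary curves of a pair of pants, and the third boundary curve would bound a disk in the quadrant.

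Each of the four bodies is a union of two adjacent quadrants, one of which contains a bigon. Therefore two opposite quadrants contain bigons. Name the sides of $Q$ so that these are $V\cap W^*$ and $W\cap V^*$.

### Step 3. Alignment

A neighbourhood, in its quadrant, of a bigon and the curves of $\Lambda$ that it meets is a parallelism between pairs of pants in $Q$ and $\Sigma$. Use the two parallelisms to make $Q$ and $\Sigma$ coincide along two disjoint essential pairs of pants. Along both, the $V$ side is the $V^*$ side. None of their boundary curves is a meridian, since each is parallel to a curve of $\Lambda$ or lies in a one-holed torus bounded by one.

Now $Q\cap\Sigma$ consists of a subsurface $\Sigma_0$, whose complement in each surface consists of annuli, and of transverse core circles of these annuli. The components of $Q-\Sigma$ are incompressible annuli in $V$ or $W$.

If one is $\partial$-parallel, choose an outermost one and isotope it onto $\Sigma$. If its boundary lies in $\Sigma_0$, add it to $\Sigma_0$. Otherwise push it across, removing at least one circle. Eventually all the annuli are essential. No circle then remains, since it would bound essential annuli on both sides, contrary to (F2) and (H).

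Thus $\Sigma_0=\Sigma-N(\mathbf a\cup\mathbf b)$, where $\mathbf a\cup\mathbf b$ consists of at most three nonisotopic nonseparating curves. The surface $Q$ is $\Sigma_0$ together with essential annuli in $V$ bounded by $\partial N(\mathbf a)$ and essential annuli in $W$ bounded by $\partial N(\mathbf b)$. These annuli cut $V=V_0\cup V_1$ and $W=W_0\cup W_1$, where $V_0$ and $W_0$ adjoin $\Sigma_0$, and
$$V^*=V_0\cup_{N(\mathbf b)}W_1,\qquad W^*=W_0\cup_{N(\mathbf a)}V_1 .$$

### Step 4. Conclusion

Suppose $\mathbf a\ne\emptyset$. The annuli $N(\mathbf a)$ are incompressible in $W^*$ by (F3), hence $\partial$-compressible. The disk cannot lie in $V_1$, as that would make one of the annuli of $Q$ in $V$ boundary parallel. So **some meridian of $W_0$ meets $\mathbf a$ exactly once**. Likewise, if $\mathbf b\neq\emptyset$, some meridian of $V_0$ meets $\mathbf b$ exactly once.

By (F2) and (H), no curve of $\mathbf a$ is near $W$. So $\mathbf b\ne\emptyset$: otherwise $W_0=W$, which forces $\mathbf a=\emptyset$ and $Q=\Sigma$. Four cases remain.

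* If $\mathbf a=\emptyset$, then $R$ meets $\mathbf b$ once. By (H), $\mathbf b$ is a single curve, and (i) holds.
* If $|\mathbf a|=|\mathbf b|=1$, then (ii) holds.
* If $\mathbf a=a_1\cup a_2$ and $\mathbf b=b$, Lemma 1 gives a meridian $m$ of $W_0$ that meets $b$ once and misses $a_2$, say. Then $\partial N(m\cup b)$ is a meridian of $W$ missing $a_2$, a contradiction.
* If $\mathbf a=a$ and $\mathbf b=b_1\cup b_2$, the same construction gives a meridian of $V$ that separates $a$ from $b_2$ and meets $b_1$ twice. By (H), $b_2$ meets $R$ once, so $R$ lies on the side of $b_2$. The single arc of $b_1$ on that side is parallel to $b_2$. So $b_1$ also meets $R$ once, and (i) holds. ∎

## 4. The splitting of a twisted torus knot

### 4.1. The model

Let $K_0$ be the torus knot on a Heegaard torus, and let $\tau$ be a short meridional arc joining the two strands to be twisted. A neighbourhood $F$ of $K_0\cup\tau$ in the torus is a one-holed torus. Put
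$$H=F\times[-1,1],\qquad \Sigma=\partial H,\qquad W=\overline{S^3-H}.$$
The curve $\delta=\partial F\times0$ cuts $\Sigma$ into two copies $F_\pm$ of $F$. It bounds a disk cutting $W$ into two solid tori, with cores $x$ and $y$.

Let $\alpha_0,\alpha_1,\alpha_2\subset F$ be the arcs dual to $\tau$ and to the other two edges of $K_0\cup\tau$. Their slopes are $(p,q)$, $(p_1,q_1)$ and $(p_2,q_2)$, where (compare [CM, §1])
$$p=p_1+p_2,\quad q=q_1+q_2,\quad p_i,q_i\geq1,\quad p_1q_2-p_2q_1=\pm1 .$$
Some $p_i$ equals $1$ exactly when $q\equiv\pm1\pmod p$, and similarly for the $q_i$.

The arc $\alpha_0$ is a diagonal of the quadrilateral $F-\alpha_1-\alpha_2$. Let $\alpha_3$ be the other diagonal, and put $C_i=\partial(\alpha_i\times[-1,1])$. Then $C_3$ is the twisting circle. So $V=\overline{H-N(K)}$ is a compression body, and $R$ is obtained from $C_0$ by $s$ Dehn twists along $C_3$.

**In the rest of §4 and in §5 we assume $|s|\ge2$ and $p_i,q_i\ge2$.** Exchanging the names $F_\pm$ reverses the direction of twisting and exchanges $p$ and $q$. So we take $s\ge2$, with the direction fixed by (2) below.

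There is an orientation-preserving involution of $H$ that exchanges $F_+$ with $F_-$ and $C_1$ with $C_2$, and preserves $C_0$, $C_3$ and $R$. Relabelling by it replaces $(p_1,p_2,q_1,q_2)$ by $(q_2,q_1,p_2,p_1)$. This is what "by symmetry" will mean.

### 4.2. Letters and syllables

The arcs $\alpha_1,\alpha_2,\alpha_3$ cut $F$ into two ideal triangles. Orient them cyclically around the first triangle. The doubles of the triangles are pairs of pants $P,P'\subset\Sigma$.

The curve $C_i$ meets $\delta$ at the initial point $i^-$ and the terminal point $i^+$ of $\alpha_i$. Let $x_i\subset F_+$ and $y_i\subset F_-$ be its halves, directed from $i^-$ to $i^+$. The arcs of $\delta$ join
$$1^+2^-,\ 2^+3^-,\ 3^+1^-\ \text{ in }P,\qquad 1^-2^+,\ 2^-3^+,\ 3^-1^+\ \text{ in }P'.$$
Call the first arcs in these two lists $\epsilon$ and $\epsilon'$.

Collapsing $\delta$ to a point gives a wedge of two tori, with fundamental group
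$$G=\langle x_1,x_2\rangle*\langle y_1,y_2\rangle\cong\mathbb Z^2*\mathbb Z^2 .$$
Put $X=x_3=(x_1x_2)^{-1}$ and $Y=y_3^{-1}=y_1y_2$. Put $d=p_2-p_1$ and $e=q_2-q_1$; both are nonzero. The map $G\to\pi_1W=F(x,y)$ is
$$x_1\mapsto x^{p_1},\quad x_2\mapsto x^{-p_2},\quad X\mapsto x^d,\qquad y_1\mapsto y^{-q_1},\quad y_2\mapsto y^{q_2},\quad Y\mapsto y^e. \tag{1}$$

A *syllable* of a curve is a factor of its cyclically reduced word in $G$. Its *exponent* is the exponent of its image under (1). It is *null* if the exponent is $0$, and *heavy* if the exponent has absolute value at least $2$.

In minimal position with $\delta$, the syllables are the classes of the arcs of the curve in $F_\pm$. So two syllables on one side have determinant $0$ or $\pm1$. The exponent is, up to sign, the determinant with the null class $x_1^{p_2}x_2^{p_1}$ or $y_1^{q_2}y_2^{q_1}$. Hence a side with a heavy syllable has no null syllable.

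**Lemma 2.** *A curve near $W$ does not have heavy syllables on both sides. It has no essential arc in $P$ or $P'$ with both ends on $C_3$.*

*Proof.* If both sides have heavy syllables, then no syllable is null, and the image in $\pi_1W$ violates (F4).

For the second statement, put all curves in minimal position. An arc of this kind crosses $\epsilon$ or $\epsilon'$. The arc of the curve in $F_+$ that begins at the crossing starts in the corner of a triangle opposite $\alpha_3$. It either stays in that triangle or first leaves it through $\alpha_3$. Its straight representative therefore starts in the same closed corner. So its class is $(x_1^{-i}x_2^{j})^{\pm1}$ with $i,j\ge0$, and it is heavy. The same holds in $F_-$, contradicting the first statement. ∎

In particular $C_1$, $C_2$ and $R$ are not near $W$.

### 4.3. Coherent curves

Call a curve *coherent* if all its intersections with $R$, if any, have the same sign. Let $S$ be $\Sigma$ cut along $C_1\cup C_2$. Choose slopes on this four-holed sphere so that $C_0=0$, $C_3=\infty$ and $R=2s$.

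Let $c$ be coherent and near $W$. Since $R$ separates $S$ and $c\neq C_1,C_2,R$, the curve $c$ meets $S$ in arcs, each crossing $R$ at most once. By Lemma 2, each also crosses $C_3$ at most once. So each joins distinct boundary circles and has slope $\infty$, $2s$ or $2s\pm1$.

The arcs of slope $\infty$ are $\epsilon$ and $\epsilon'$. We call the others *passages*. Directed from $P$ to $P'$, they are
$$\begin{aligned}\beta&=(YX)^s:1^-\to2^-,&\beta'&=(XY)^s:2^+\to1^+,\\ \gamma_j&=Y(XY)^j:1^-\to1^+,\quad&\gamma'_j&=X(YX)^j:2^+\to2^-,\end{aligned}\tag{2}$$
where $j\in\{s-1,s\}$. The arcs $\beta,\beta'$ miss $R$; they are the twisted images of the other two arcs of $\delta\cap S$. The remaining passages cross $R$ once.

An arc of $c-R$ crosses $C_1$ and $C_2$ alternately. It does so an odd number of times, since it joins opposite sides of $R$. It has *type $i$* if its first and last crossings are with $C_i$. The arcs $\epsilon,\epsilon'$ occur exactly where the type changes.

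**Lemma 3.** *If $c$ is coherent, near $W$, and contains neither $\epsilon$ nor $\epsilon'$, then $s=2$ and $c$ is $\gamma_1y_1^{-1}$ or $\gamma_1'x_2$.*

*Proof.* Orient $c$ so that all passages run from $P$ to $P'$. Consecutive passages are joined by a *connector*, a reduced path of odd length in $C_1$ or $C_2$. A connector in $C_1$ runs from $1^+$ to $1^-$ and is flanked by letters $Y$. One in $C_2$ runs from $2^-$ to $2^+$ and is flanked by letters $X$.

Since $Yy_1^{-1}=y_2$ and $Xx_2=x_1^{-1}$, a connector of length at least $3$ produces heavy syllables on both sides. So all connectors have length one. They produce the following syllables.

| connector | $x_1^{-1}$ | $x_2$ | $y_2$ | $y_1^{-1}$ |
|---|---|---|---|---|
| syllable | $x_1^{-1}$ | $Xx_2X$ | $y_2$ | $Yy_1^{-1}Y=Yy_2$ |
| exponent | $d-p_2$ | $d-p_1$ | $e+q_1$ | $e+q_2$ |

All other syllables are $X$ or $Y$, and no syllable is null. Each exponent in the table differs by at least $2$ from that of $X$, respectively $Y$. By (F4), $X$ and $Y$ cannot both be syllables.

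Every interior letter of a passage is a syllable. So $s=2$, and the passages are all $YXY$ or all $XYX$. By (F4) again, the connectors are all $y_1^{-1}$ or all $x_2$, respectively. Since $c$ is simple, there is only one passage. ∎

**Proposition 4.** *The splitting $\Sigma$ satisfies (H), and alternative (i) of Theorem B fails.*

*Proof.* Let $c$ be near both sides. By (F1), it misses $R$ or lies in a one-holed torus containing $R$. So it is coherent, and any arcs of $c-R$ are parallel and hence of one type. Lemma 3 applies, and both of its curves meet $R$ once. This proves (H).

These two curves represent $x^dy^{e+q_2}$ and $x^{d-p_1}y^e$. Neither is a proper power, so by (F2) neither forms both ends of an essential annulus in $W$. If they cobounded an annulus, we would have $2d=p_1$ and $2e=-q_2$. This gives $p=q=5$, which is impossible. ∎

## 5. Dehn-derived surfaces are isotopic to $\Sigma$

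**Proposition 5.** *If $Q$ is as in Theorem B(ii), then $Q$ is isotopic to $\Sigma$.*

The proof occupies this section. Note that $b$ is near $W$ and is a proper power in $\pi_1W$. Call $a$ *vertical* if $T_a\cong T^2\times I$.

### 5.1. Constraints from primitivity

**Lemma 6.** *The curve $b$ is coherent. Its arcs in $\Sigma-R$ form exactly two parallel classes, one of each type, and the arcs of one class are never consecutive. Moreover:*

* *If $a$ is vertical, it misses $R$, and the two classes represent a basis of $\pi_1V_0$.*
* *Otherwise $|a\cap R|=|b\cap R|$, the arcs of $a-R$ are parallel, and all but one arc of $b-R$ is parallel to them.*

*Proof.* Suppose $a$ is vertical. Then $R$ is the nonseparating meridian of $V_0$ that misses $a$, and $\pi_1V_0=\langle a\rangle*\langle t\rangle$ with $t$ dual to $R$. By (H), $b$ meets $R$.

Consider an arc of $b$ in the four-holed sphere $\Sigma-R-a$ with both ends on one copy of $R$. It cannot separate the other copy from both copies of $a$, because the copies of $R$ carry equally many endpoints. So it reads $a^{\pm1}$. If any such arc exists, the reduced word of $b$ contains both $t$ and $t^{-1}$, contrary to (F4).

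Thus all arcs join the two copies of $R$. They form at most two parallel classes. If there are two, they represent $t$ and $ta^{\pm1}$ for a suitable $t$, and by (F4) one class never occurs twice in succession.

Suppose $a$ is not vertical. Then $a$ and $b$ each meet the nonseparating meridian $m$ of $V_0$ once. The one-holed torus in $\Sigma$ corresponding to $N(a\cup m)$ contains $R$, and $b$ crosses it in one arc parallel to $a$. This gives coherence and the stated description.

In both cases, both types occur. Otherwise Lemma 3 would apply to $b$, and its curves are not proper powers. ∎

**Lemma 7.** *Let $(z,w)$ be a basis of $\pi_1W$ with $b$ conjugate to a power of $z$. Then the exponents of $w$ in the cyclically reduced word of $a$ differ by at most $1$.*

*Proof.* Extend $b=z^k$ to a basis $(b,w')$ of $\pi_1W_0$. Then $(z,w')$ is a basis of $\pi_1W$, so after conjugation and inversion $w'=wz^j$.

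If $k\mid j$, we may take $w'=w$ and apply (F4) in $\pi_1W_0$. Otherwise (F4) gives $a^{\pm1}=\prod w'b^{m_i}=\prod wz^{j+km_i}$, in which every exponent of $w$ is $1$. ∎

### 5.2. The word of $b$

Let $r=R\cap\epsilon$ and $r'=R\cap\epsilon'$, and slide the endpoints of the arcs of $b-R$ along $R$ to these points. A type 1 arc then runs from $r'$ to $r$, through a reduced edge path $U_1$ from $1^-$ to $1^+$. A type 2 arc runs from $r$ to $r'$, through a path $U_2$ from $2^-$ to $2^+$.

Consecutive arcs of different types join directly. Consecutive arcs of type 1 are joined by one of the two halves of $R$,
$$\rho_x=x_2\beta'x_1^{-1}=x_1^{-1}\gamma_{s-1}x_1^{-1},\qquad \rho_y=y_2\beta'y_1^{-1}=y_1^{-1}\gamma_sy_1^{-1}.$$
Consecutive arcs of type 2 are joined by their inverses.

Call $b$ *flat* if $(U_1,U_2)$ is $(x_1,x_2)$ or $(y_1,y_2)$.

**Null syllables when $b$ is not flat.** Divide $b$ into pieces: passages, and reduced paths in $C_1$ or $C_2$. Within a piece the letters alternate between the two sides, so each interior letter of a syllable is a whole piece. A one-letter piece is a connector or a $U_i$. Hence every syllable has at most three letters.

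A null syllable has length at least $5$ in the generators $x_i$ or $y_i$. So it must consist of one letter flanked by the ends of two passages. By the table in Lemma 3, the middle letter is not a connector. This leaves
$$Yy_2Y\ \text{ with }U_2=y_2,\qquad\text{or}\qquad X^{-1}x_1X^{-1}\ \text{ with }U_1=x_1. \tag{3}$$
The first is null only if $(q_1,q_2)=(3,2)$, and it lies between two syllables $X$. The second requires passages traversed from $P'$ to $P$.

**Lemma 8.** *Neither $U_i$ contains a passage.*

*Proof.* Otherwise, by symmetry, $U_1$ contains $\beta\kappa\beta'$ with $\kappa$ a connector in $C_2$. Only the first syllable in (3) can then be null, and deleting it merges two syllables $X$. So in the reduced image of $b$, the second letter of $\beta$ gives an $x$-exponent $d$ or $2d$, and the third gives a $y$-exponent $e$.

As in Lemma 3, $\kappa$ is $y_2$ or $x_2$. The first gives the $y$-exponent $e+q_1$. The second gives the $x$-exponent $d-p_1=2d-p_2$. Both contradict (F4). ∎

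So $U_i$ is an alternating word of odd length in $x_i,y_i^{-1}$ or in $y_i,x_i^{-1}$. By symmetry, assume that arcs of type 2 are never consecutive. Then all passages run from $P$ to $P'$, and $b$ is a cyclic product of the words
$$g=U_1U_2,\qquad h_x=U_1\rho_x,\qquad h_y=U_1\rho_y,$$
in which $g$ occurs.

**Null syllables when $b$ is flat.** A null syllable must be the middle syllable of a subword $\rho\,g^jU_1\rho'$ with $j\ge1$ and $\rho,\rho'\in\{\rho_x,\rho_y\}$. If $\rho\neq\rho'$, this syllable is a nonzero power of $X$ or $Y$, so it is not null. If $\rho=\rho'$, its two neighbours are equal. They are $Y$ or $y_2$ when $U_1=x_1$, and $x_1^{-1}$ or $X$ when $U_1=y_1$.

Thus in every case, deleting null syllables merges equal non-null syllables, and no further cancellation occurs.

**Lemma 9.** *If $U_1$ begins with $x_1$, then $h_y$ does not occur in $b$. If $U_1$ begins with $y_1$, then $h_x$ does not occur.*

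*Proof.* In the first case, $\rho_y=y_2X(YX)^{s-1}y_2$ would give the $y$-exponent $e$. Its last letter would give a $y$-exponent $q_2$, $e+q_2$ or $2q_2$. These differ from $e$ by $q_1$, $q_2$ and $q$.

In the second case, $\rho_x$ would give the $x$-exponent $d$. Its last letter would give $-p_1$ or $-2p_1$. These differ from $d$ by $p_2$ and $p$. Both cases contradict (F4). ∎

Write $h=U_1\rho$ for the permitted one of $h_x,h_y$. A neighbourhood $F'$ of $U_1\cup U_2\cup\rho$ is a one-holed torus, because $\rho$ joins opposite sides of the simple closed curve $U_1\cup U_2$. Its group is free on $g,h$, and we may take $b\subset F'$. Let $L$ be the image of $\pi_1F'$ in $\pi_1W$.

**The curve $a$.** If $a$ is vertical, it is the core of the annulus $\Sigma-(R\cup U_1\cup U_2)$, and
$$a=\beta\,(y_2U_2^{-1}x_2)\,\beta'\,(y_1^{-1}U_1x_1^{-1}).\tag{4}$$
Indeed, for $(U_1,U_2)=(x_1,x_2)$ this is the twisted image of the closed curve in $F_-$ parallel to $\alpha_0$. The general case follows by Dehn twists along $C_1$ and $C_2$.

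If $a$ is not vertical, then $g$ occurs only once in $b$, by Lemma 6. The arcs of $a$ in $S$ cross $R$ once and miss $\epsilon$, so they are passages of slope $2s\pm1$. Hence $a$ is a product of $|b\cap R|$ words $h_x,h_y$. Both words occur, since $a$ is simple. When $b=g$ there is one further possibility, $a=U_2\rho_x^{-1}U_2\rho_y^{-1}$.

### 5.3. Three tools

**Lemma 10.** *Suppose $a$ is vertical, and $\pi_1W$ is generated by $L$ and a root of $b\in L$. Then $Q$ is isotopic to $\Sigma$.*

*Proof.* The surface $F'$ misses $a$, and $\pi_1F'\to\pi_1V_0$ is an isomorphism by Lemma 6. So $V_0=F'\times I$, by the product theorem [He, Theorem 10.2].

Let $F''\subset\partial W_0$ be obtained from $F'$ by replacing $N(b)$ with the annulus $T_b\cap W_0$. Then $F'\cup T_b=F''\cup T_b$, and by hypothesis the map
$$\pi_1F''*_{\langle b\rangle}\pi_1T_b\longrightarrow\pi_1W_0*_{\langle b\rangle}\pi_1T_b=\pi_1W$$
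is onto. By normal forms, $\pi_1F''\to\pi_1W_0$ is onto. Both groups are free of rank two, so this map is an isomorphism, and $W_0=F''\times I$.

Thus $V_0\cup T_b$ and $W=W_0\cup T_b$ are both isotopic in $M$ to a regular neighbourhood of $F'\cup T_b$. ∎

**Lemma 11.** *If $b$ has at least two syllables and none is null, then two distinct syllables on one side have the same exponent, and this exponent is $\pm1$.*

*Proof.* The sequence of exponents is periodic, because $b$ is a proper power in $\pi_1W$. If exponents determined syllables, $b$ would be a proper power in $G$, and so divisible in $G^{\rm ab}=H_1(\Sigma)$. This is impossible for a nonseparating simple curve. Two distinct syllables with equal nonzero exponent form a basis of $\mathbb Z^2$, so that exponent is $\pm1$. ∎

Periodicity of syllables also gives the following fact about a free group $F(u,v)$.

**(∗)** An element of $\langle u^k,v\rangle$ that is a proper power in $F(u,v)$, but not in $\langle u^k,v\rangle$, is conjugate in $\langle u^k,v\rangle$ to $u^{\pm k}$.

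If $L$ is nonabelian then $L\cong\pi_1F'$, so $b$ is not a proper power in $L$. We deduce:

**(∗∗)** Let $(z,w)$ be a basis of $\pi_1W$. Suppose $L=\langle z^k,v\rangle$, where $k\ge2$ and $v=zw^l$ or $w^lz$ with $l\ne0$. Then $b$ is conjugate in $L$ to $z^{\pm k}$.

Indeed, apply (∗) to each inclusion in $L\subset\langle z,v\rangle=\langle z,w^l\rangle\subset\langle z,w\rangle$. The other outcome, $w^{\pm l}$, has $z$-exponent sum $\pm1$ in the basis $(z,v)$. It is therefore not conjugate into $L$ within $\langle z,v\rangle$.

### 5.4. Proof of Proposition 5

**Case 0: $b$ is flat and $h$ does not occur.** By symmetry, $b=g=x_1x_2$, a power of $x$. Then $a$ is one of
$$\beta y_2\beta'y_1^{-1},\qquad h_xh_y,\qquad x_2\rho_x^{-1}x_2\rho_y^{-1}.$$
These contain the pairs of $y$-exponents $\{e,q_2\}$, $\{e,e+q_2\}$ and $\{-e,-q_2\}$, respectively. Each contradicts Lemma 7.

**Case 1: $b$ is flat and $h$ occurs.** First let $(U_1,U_2)=(x_1,x_2)$, so that $g=X^{-1}$ and $h=(YX)^sx_2$. The syllables of $b$ are $X$, $Y$ and elements $x_2X^j$. Since $\gcd(d,p_2)=1$, Lemma 11 forces $|d|=1$.

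Put $z=y^ex^d$. Then $(z,y)$ is a basis and $L=\langle z^s,y^{-e}z\rangle$. By (∗∗), $b^{\pm1}$ is conjugate in $L$ to $z^s=hg^{-dp_2}$. So $g$ occurs $p_2\geq2$ times, and $a$ is vertical. By (4),
$$a=z^sy^{q_1}z^sy^{q_2}.$$
Lemma 7 gives $|e|=1$. Hence $L$ and $z$ generate $\pi_1W$, and Lemma 10 applies.

Now let $(U_1,U_2)=(y_1,y_2)$, so that $g=Y$ and $h=(YX)^sy_2$. The same argument gives $|e|=1$, a basis $(z,x)$, and $L=\langle z^s,zx^{-d}\rangle$. The word $g$ occurs $q_2\geq 2$ times, and $a=z^sx^{-p_1}z^sx^{-p_2}$. So $|d|=1$, and Lemma 10 applies.

**Case 2: $b$ is not flat and has a null syllable.** By (3), we have $(U_1,U_2)=(x_1,y_2)$ and $(q_1,q_2)=(3,2)$. Thus $g=x_1y_2$ and $h=\gamma_{s-1}x_1^{-1}$. The syllables $Y$ and $Yy_2$ have exponents $-1$ and $1$.

Suppose $s\ge3$. A subword $gg$ would produce both of these exponents, and a subword $hh$ would produce the $x$-exponents $d$ and $-p_1$. So $b=hg$. But this represents $x^{2d}y^{-1}(x^dy^{-1})^{s-3}$, which is not a proper power. Hence $s=2$.

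After conjugating by $y$, we have $hg=x^d$ and $g=x^{-p_1}z^2$, where $z=x^{p_1}y$. Apply (∗) to
$$L=\langle x^d,g\rangle\subset\langle x,g\rangle=\langle x,z^2\rangle\subset\langle x,z\rangle .$$

If $|d|\ge2$, the outcome $z^{\pm2}=(x^{p_1}g)^{\pm1}$ is excluded because $d\nmid p_1$. So $b$ is conjugate to a power of $x$. The curve $a$ is $\beta x_2\beta'y_1^{-1}$ or a product involving both $h_x$ and $h_y$. Either way it has syllables $Y$ and $Yy_2$, and no null syllable. This contradicts Lemma 7.

If $|d|=1$, then $L=\langle x,z^2\rangle$, and $b^{\pm1}$ is conjugate in $L$ to $z^2=(hg)^{dp_1}g$. So $g$ occurs $|dp_1+1|=p_2\ge2$ times. Hence $a$ is vertical, and Lemma 10 applies.

**Case 3: $b$ is not flat and has no null syllable.** Apart from the heavy letters $x_i^{\pm1},y_i^{\pm1}$, the possible syllables are
$$X,\ \ x_1x_2,\ \ x_1x_2x_1,\ \ x_2x_1x_2;\qquad Y,\ \ Yy_1,\ \ Yy_2,\ \ Y^2y_2 .$$
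By (1), two of these on one side can have equal exponents only if one is $X$ and the other is $x_1x_2x_1$ or $x_2x_1x_2$. By Lemma 11, one of these pairs occurs. In particular $h$ occurs, so $hg$ is a cyclic subword of $b$.

The syllable $x_2x_1x_2$ requires $U_1=x_1$ and $U_2=x_2y_2^{-1}x_2\cdots$. Then $hg$ contains $Yx_2y_2^{-1}x_2$, which gives heavy syllables on both sides.

So $x_1x_2x_1$ occurs and has exponent $d$. This means $(p_1,p_2)=(2,3)$, $U_2=x_2$ and $U_1=x_1y_1^{-1}x_1\cdots$. Now $hg$ contains the syllable $Yy_1^{-1}=y_2$. Hence $x_1$ is not a syllable, by Lemma 2, and $Y$ is not a syllable, by (F4). It follows that $U_1=x_1y_1^{-1}x_1$ and $s=2$.

Put $z=y^{q_2}x$. After conjugating by $x_1^{-1}$, we obtain
$$h=h_x=zy^e,\qquad hg=z^2,\qquad h_y=y^{-e}z\,y^{-q_2}z^2y^{-q_1}z^2y^{-q_2}z .$$
By (∗∗), $b=hg=z^2$, which meets $R$ three times.

If $a$ is not vertical, it is $h_x^2h_y$ or $h_xh_y^2$. These have $y$-exponents $\{e,-q_1\}$ and $\{-e,-q_2\}$, respectively, contrary to Lemma 7. So $a$ is vertical, and (4) gives
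$$a=z^2y^{-q_1}z^2y^{-q_1}z^2y^{-q_2}.$$
Lemma 7 gives $|e|=1$. Hence $L$ and $z$ generate $\pi_1W$, and Lemma 10 applies. ∎

## 6. Proof of Theorem A

**Part 2.** Here $|s|\ge2$ and $p_i,q_i\ge2$. Theorem B and Propositions 4 and 5 show that every genus two Heegaard surface is isotopic to $\Sigma$.

If $K$ were a $(1,1)$-knot, $\Sigma$ would therefore be $\mu$-primitive. Some spanning annulus of $V$ would then end on a curve that is primitive in $W$. Such an annulus can be isotoped off the disk bounded by $R$. That curve would be near both sides and miss $R$, contrary to (H).

**Part 1.** We use the model of §4.1 and formula (1), which hold for all parameters.

The curve $C_i$, $i=1,2$, cobounds a spanning annulus in $V$ with a meridian of $K$. It represents $(x^{p_i}y^{q_i})^{\pm1}$ up to conjugacy. If $p_i=1$ or $q_i=1$, it is primitive in $W$, so $K$ is $\mu$-primitive. This covers the two congruences. If $s=0$, then $K$ is a torus knot, and so is a $(1,1)$-knot.

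Finally, let $|s|=1$. The closed curves in $F_+$ and $F_-$ parallel to $\alpha_2$ each meet $S$ in one arc, and these arcs have slopes $1$ and $-1$ in some order. Since $R$ has slope $\pm2$, one of these curves, $c$, meets $R$ once.

Let $T\subset W$ be a solid torus parallel to the corresponding summand of $W$ and meeting $\Sigma$ in $N(c)$. Its core $k$ is unknotted, and $\overline{W-T}$ is a genus two handlebody. Since $c$ is primitive in $V$, the manifold $(V\cup T)-N(k)$ is a compression body. Thus $K\cup k$ is a tunnel number one link with $k$ unknotted. By [MS, Lemma 4.13], the other component of such a link is $\mu$-primitive. ∎
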